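\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZP}{Z_{\mathbb P}}
\newcommand{\hyp}{{}_2F_1}

\title[The exact range of exponents in the line bound]
{The Exact Range of Exponents in the Line Bound for Signed Point-Charge Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
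Let \(q\neq0\) be real, and restrict a signed sum of \(m\) powers of distances
\(|x-A_j|^q\) to a line that avoids the sources. For \(q<0\), Duan and Oliveira
proved the conjecture of Gabrielov--Novikov--Shapiro that a nonconstant
restriction has at most \(2m-1\) critical points. We determine all exponents
with this property: the bound holds for every \(m\) if and only if \(q\leq1\)
or \(q\) is an integer. For every other \(q\) there are configurations with at
least \(4m-C_q\) critical points, and we prove a linear upper bound. For
\(1<q<3\), \(q\neq2\), the maximum is \(4m+O_q(1)\). For \(q<1\) we also find
the exact maximal number of zeros of every derivative, with multiplicity and
with any number of sources on the line. The structural input is a Haar theorem
for multipoles, proved by an argument principle, together with an integral
transform that reflects the exponent. As a further consequence, we answer a
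question of Binyamini--Kiro--Logunov--Novikov--Zakharov on nodal domains in the
hyperbolic plane, with a constant that depends on the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Along a line, a signed sum of \(q\)-th powers of distances to finitely many
points is a function
\begin{equation}\label{eq:F}
  F(t)=\sum_{j=1}^{m}c_j\bigl((t-a_j)^2+b_j^2\bigr)^{q/2},
  \qquad q\in\R\setminus\{0\},
\end{equation}
with \(a_j,c_j\in\R\) and \(b_j\geq0\). The Coulomb potential is the case
\(q=-1\), and weighted sums of distances are the case \(q=1\). We ask how many
zeros \(F'\) and the higher derivatives can have.

Gabrielov, Novikov, and Shapiro conjectured the bound \(2m-1\) for the zeros of
\(F'\) when \(q\leq-1\) \cite[Conjecture~1.9]{GNS}; the positive-charge case
reappears in \cite{EFO}. Duan \cite{Duan} and Oliveira \cite{Oliveira}
independently proved it for all \(q<0\). (Duan's exponent is \(\alpha=-q/2\).)
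Duan counts with multiplicity when no source lies on the line, and obtains at
most \(2m-r-1\) distinct points when \(r\) sources do. Both proofs go through a
Haar theorem for sums \(\sum L_j/Q_j^\beta\), with \(L_j\) linear, \(Q_j\)
quadratic, and \(\beta=1-q/2>1\).

Less is known for positive exponents. Binyamini, Kiro, Logunov, Novikov, and
Zakharov \cite{BKLNZ} study the distinct zeros of \(F\) itself. They obtain
\(2m-2\) for \(q\leq-1\), the bound \(2m\) for \(q=1\), which answers a question
of Alon, and a bound cubic in \(m\) for arbitrary exponents. They single out
\(q>1\) as a range in which sharp results are not known, and pose a related
question on nodal domains.

We show that the set of exponents for which the bound \(2m-1\) holds for all
\(m\) is exactly
\[
  \bigl((-\infty,1]\setminus\{0\}\bigr)\cup\{2,3,4,\ldots\}.
\]
At every other exponent the maximal number of critical points is still linear
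in \(m\), but asymptotically at least twice as large. For \(q<1\) we also obtain
the sharp bound for every derivative. This is new in the Coulomb case too,
and for the first derivative it adds multiplicities to Duan's singular bound.

The proof has three steps. First, we extend a sum \(\sum L_j/Q_j^\beta\), or
its multipole analogue, to a generalized analytic function in the sense of Bers
and Vekua \cite{Vekua}, with poles at the points \(a_j\pm ib_j\). The argument
principle then counts the real zeros whenever \(\beta>\frac12\). The extension
is built from the ring potentials of Weinstein's theory \cite{Weinstein}. These
are hyperbolic Green functions up to a factor, and they were used in
\cite{BKLNZ} to count zeros of \(F\) by nodal domains. The local index
computation is that of \cite{Duan,Oliveira}, where it is applied to a dual
object. Second, the Knapp--Stein intertwining integral \cite{KS} exchanges
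\(\beta\) and \(2-\beta\). At integer \(q\) it respects the bound \(2m-1\), by
Sylvester's rule of signs and a periodic Rolle theorem. Third, for nonintegral
\(q>1\) the Mellin transform of a single kernel has a nonreal zero. A geometric
progression of sources tuned to this zero produces four sign changes per
source.

\section{Reduction and main results}\label{sec:main}

As in \cite{Duan}, we merge equal kernels and discard zero coefficients. Thus
the pairs \((a_j,b_j)\) in \eqref{eq:F} are distinct, every \(c_j\) is nonzero,
and \(m\geq1\). Put
\[
  r=\#\{j:b_j=0\},\qquad D=\R\setminus\{a_j:b_j=0\}.
\]
We write \(Z(g)\) for the number of zeros of \(g\) in \(D\), counted with
multiplicity. Let \(N(q,m)\) be the supremum of \(Z(F')\) over all nonconstant
functions \eqref{eq:F} with at most \(m\) terms and \(r=0\).

\begin{theorem}[Exponent dichotomy]\label{thm:main}
Let \(q\in\R\setminus\{0\}\).
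\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(q\leq1\) or \(q\) is an odd integer, then \(N(q,m)=2m-1\) for all
\(m\). If \(q\) is a positive even integer, then \(N(q,m)=\min(2m-1,q-1)\).
\item If \(q>1\) is not an integer, then \(N(q,m)=2m-1\) for \(m<(q+1)/2\), but
there is a constant \(C_q\) such that, for all \(m\),
\begin{equation}\label{eq:main}
  4m-C_q\leq N(q,m)\leq2\Bigl\lceil\frac{q+1}2\Bigr\rceil(m+1)-3.
\end{equation}
In particular, \(4m-C_q\leq N(q,m)\leq4m+1\) for \(1<q<3\), \(q\neq2\).
\end{enumerate}
All the lower bounds hold already for distinct critical points.
\end{theorem}

\begin{theorem}[All derivatives]\label{thm:derivatives}
Let \(q\in\R\setminus\{0,1,2,\ldots\}\), and let \(k\geq0\) be an integer with
\(k>q\). Then
\begin{equation}\label{eq:derivatives}
  Z(F^{(k)})\leq
  \begin{cases}
    (k+1)(m-r)+r-1,&k\text{ odd},\\
    (k+2)(m-r)+2r-2,&k\text{ even}.
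  \end{cases}
\end{equation}
If \(q<1\), the bound is attained with simple zeros for every such \(k\), every
\(m\geq1\), and every \(0\leq r\leq m\).
\end{theorem}

\begin{remark}[Scope]
For nonintegral \(q>3\), the two slopes in \eqref{eq:main} differ, and we do
not determine the true one. For positive integers \(q\) and \(r>0\), letting
heights tend to zero in Theorem~\ref{thm:main} shows that \(F'\) changes sign
at most \(2m-1\) times. Zeros cannot be counted in that generality, since
\(|t-1|+|t+1|\) is constant on an interval.
\end{remark}

Both theorems come from projective statements. Let \(E\) be an even or odd
positively homogeneous function on \(\R^2\setminus\{0\}\), real analytic away
from finitely many lines. Let \(\ZP(E)\) be the number of its zeros on the rest
of \(\RP^1\), counted with multiplicity.

\begin{theorem}[Multipole Haar theorem]\label{thm:multipole}
Let \(\beta>\frac12\). Let \(Q_1,\ldots,Q_n\) be pairwise nonproportional
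positive-definite binary quadratic forms, and let \(\ell_1,\ldots,\ell_r\) be
pairwise nonproportional nonzero real linear forms, where \(n,r\geq0\). Let
\(n_j,\nu_i\geq1\) be integers, and let \(P_j,R_i\) be real binary forms of
degrees \(2n_j-1\) and \(\nu_i-1\), not all zero. Then
\begin{equation}\label{eq:E}
  E=\sum_{j=1}^n\frac{P_j}{Q_j^{\beta+n_j-1}}
   +\sum_{i=1}^r\frac{R_i\,\ell_i^{\,2-\nu_i}}{|\ell_i|^{2\beta}}
  \qquad\text{satisfies}\qquad
  \ZP(E)\leq2\sum_jn_j+\sum_i\nu_i-1.
\end{equation}
\end{theorem}

For \(\beta>1\) and all \(n_j=1\), the case \(r=0\) is Duan's paired Haar
theorem, and the case \(\nu_i=2\), for distinct affine zeros, is
\cite[Theorem~2]{Oliveira}. Our proof uses neither result. Following
\cite{Duan}, let \(\cU_\beta(Q_1,\ldots,Q_n)\) be the space of sums
\(\sum L_jQ_j^{-\beta}\) with real linear forms \(L_j\). We now allow every
real \(\beta\).

\begin{theorem}[Exact range of the paired bound]\label{thm:paired}
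Let \(Q_1,\ldots,Q_n\) be as above, and suppose that
\[
  \beta\geq\tfrac12,\qquad\text{or}\qquad 2\beta\in\Z,
  \qquad\text{or}\qquad\beta<\tfrac32-n.
\]
Then \(\ZP(E)\leq2n-1\) for every \(E\not\equiv0\) in
\(\cU_\beta(Q_1,\ldots,Q_n)\). If \(\beta<\frac12\) and \(2\beta\notin\Z\),
there are counterexamples to this bound for all large \(n\).
\end{theorem}

Sections~\ref{sec:ring} and~\ref{sec:index} prove
Theorem~\ref{thm:multipole}, and Section~\ref{sec:reflection} proves the bound
in Theorem~\ref{thm:paired}. The upper bounds on the line and their
consequences are in Sections~\ref{sec:line} and~\ref{sec:consequences}. All
lower bounds are in Section~\ref{sec:examples}.

\section{Ring potentials and a first-order extension}\label{sec:ring}

Fix \(\beta>\frac12\), and put \(\lambda=\beta-1>-\frac12\) and \(z=x+iy\). By
a \emph{\(\lambda\)-solution} we mean a complex-valued real-analytic function
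\(f\), on a connected open set symmetric about \(\R\), such that
\begin{equation}\label{eq:vekua}
  (z-\bar z)f_{\bar z}=\lambda(f-\bar f),
  \qquad f(\bar z)=\overline{f(z)}.
\end{equation}
Real linear combinations and \(x\)-derivatives of \(\lambda\)-solutions are
\(\lambda\)-solutions. We shall extend each term of \eqref{eq:E} from the real
axis to such a function.

Let \(\zeta=a+ib\) with \(b>0\). Put \(Q(x)=(x-a)^2+b^2\), \(S=Q(x)+y^2\), and
\begin{equation}\label{eq:ring}
  U=S^{-\beta}\,
  \hyp\Bigl(\frac\beta2,\frac{\beta+1}2;\beta+\frac12;\frac{4b^2y^2}{S^2}\Bigr),
  \qquad
  U_l=\frac{(-1)^l}{(\beta)_l}\frac{\partial^lU}{\partial(b^2)^l}
  \quad(l\geq0),
\end{equation}
where \((\beta)_l\) is the rising factorial. Since
\begin{equation}\label{eq:S}
  S^2-4b^2y^2=|z-\zeta|^2|z-\bar\zeta|^2,
\end{equation}
each \(U_l\) is real analytic on \(\C\setminus\{\zeta,\bar\zeta\}\). It is real
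and even in \(y\), and it equals \(Q^{-\beta-l}\) on the real axis.

\begin{lemma}[Ring potentials]\label{lem:ring}
Each \(V=U_l\) satisfies
\begin{equation}\label{eq:gasp}
  (z-\bar z)V_{z\bar z}=\beta(V_z-V_{\bar z}).
\end{equation}
As \(z\to\zeta\), for some constant \(\kappa_l\neq0\),
\[
  U_l=o(|z-\zeta|^{-l-1}),\qquad
  \partial_zU_l=(\kappa_l+o(1))(z-\zeta)^{-l-1}.
\]
As \(z\to\infty\), the functions \(U_0-|z|^{-2\beta}\) and \(U_l\), \(l\geq1\),
are \(O(|z|^{-2\beta-1})\), and their gradients are \(O(|z|^{-2\beta-2})\).
\end{lemma}

\begin{proof}
For \(y>0\), the quantity \(\xi=S/(2by)\) is the hyperbolic cosine of the
hyperbolic distance from \(z\) to \(\zeta\). By \cite[14.3.7]{DLMF},
\(g=y^\beta U\) is a constant multiple of the Legendre function of the second
kind of degree \(\beta-1\) at \(\xi\). Therefore
\[
  y^2\Delta g=(\xi^2-1)g_{\xi\xi}+2\xi g_\xi=\beta(\beta-1)g.
\]
Expanding the left side gives \(y\Delta U+2\beta U_y=0\), which is
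\eqref{eq:gasp}. It extends to \(y\leq0\) by analyticity, and to \(U_l\) by
differentiation.

The third parameter of the hypergeometric function in \eqref{eq:ring} is the
sum of the first two. By \cite[15.8.10]{DLMF} and \eqref{eq:S}, near \(\zeta\)
we have
\[
  U=-A\log|z-\zeta|^2+A_1,
\]
with \(A,A_1\) real analytic in \((x,y,b)\) and \(A>0\). Now
\[
  \partial_z\partial_b^l\log|z-\zeta|^2=l!\,i^l(z-\zeta)^{-l-1}.
\]
In all other terms of \(\partial_zU_l\), and in all terms of \(U_l\), at most
\(l\) derivatives fall on the logarithm. This gives the behavior at \(\zeta\).

Finally, \(U\) is homogeneous of degree \(-2\beta\) in \((z-a,b)\). It is real
analytic in \((z,b^2)\) near \(\{|z-a|=1,\ b=0\}\), and equals
\(|z-a|^{-2\beta}\) when \(b=0\). Rescaling gives the estimates at infinity.
\end{proof}

\begin{proposition}[Extension of one term]\label{prop:extension}
Let \(L(z)=L'z+L(0)\) be a nonzero real polynomial of degree at most one. Then
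\begin{equation}\label{eq:extension}
  f=\frac{\bigl(\beta L(z)+\lambda L(\bar z)\bigr)U_l
          +(z-\bar z)L(z)\,\partial_zU_l}{2\beta-1}
\end{equation}
is a \(\lambda\)-solution on \(\C\setminus\{\zeta,\bar\zeta\}\), equal to
\(LQ^{-\beta-l}\) on \(\R\). The product \((z-\zeta)^{l+1}f\) has a finite
nonzero limit at \(\zeta\). At infinity,
\(f=L'\bar z|z|^{-2\beta}+O(|z|^{-2\beta})\) if \(l=0\), and
\(f=O(|z|^{-2\beta})\) if \(l\geq1\).
\end{proposition}

\begin{proof}
Write \(V=U_l\), \(L=L(z)\), and \(\bar L=L(\bar z)\), and let \(\Phi\) be the
numerator in \eqref{eq:extension}. By \eqref{eq:gasp} and \(\beta-\lambda=1\),
\begin{align*}
  \Phi_{\bar z}
  &=\lambda L'V+(\beta L+\lambda\bar L)V_{\bar z}-LV_z+\beta L(V_z-V_{\bar z})
   =\lambda\bigl(L'V+LV_z+\bar LV_{\bar z}\bigr),\\
  \Phi-\bar\Phi&=(z-\bar z)\bigl(L'V+LV_z+\bar LV_{\bar z}\bigr).
\end{align*}
This is the equation in \eqref{eq:vekua}. The symmetry holds because \(V\) is
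real and even in \(y\), and the values on \(\R\) follow from
\(\beta+\lambda=2\beta-1\). The limit at \(\zeta\) is
\(2ibL(\zeta)\kappa_l/(2\beta-1)\), which is nonzero because \(L\) has no
nonreal root. The estimates at infinity follow from Lemma~\ref{lem:ring} and
the identity \(\beta z+\lambda\bar z-\beta(z-\bar z)=(2\beta-1)\bar z\).
\end{proof}

\section{Indices and the multipole Haar theorem}\label{sec:index}

The \emph{index} of \(f\) at a point is its winding number along a small
positively oriented circle about that point. For \(\lambda>0\), the next lemma
is essentially the local analysis of \cite{Duan,Oliveira}. The deformation in
\(\lambda\) is taken from \cite[Lemma~1]{Oliveira}.

\begin{lemma}[Local indices]\label{lem:index}
Let \(\lambda>-\frac12\), and let \(f\not\equiv0\) be a \(\lambda\)-solution.
Its zeros are isolated, and each nonreal zero has positive index. At a real
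zero, \(f|_\R\) vanishes to finite order, and this order is the index.
\end{lemma}

\begin{proof}
Let \(f_k\) be the lowest nonzero homogeneous Taylor term at a zero \(z_0\),
and let \(k\geq1\) be its degree. If \(f_k\) vanishes only at \(z_0\), then
\(z_0\) is an isolated zero of \(f\), and \(f\) and \(f_k\) have the same index.

If \(z_0\notin\R\), then \(f_{\bar z}=O(|f|)\) near \(z_0\). Hence
\(\partial_{\bar z}f_k=0\), and \(f_k\) is a multiple of \((z-z_0)^k\).

If \(z_0\in\R\), translate it to \(0\). The equation preserves degrees, so
\(f_k=X-iY\) is itself a \(\lambda\)-solution. In real form,
\[
  X_y=Y_x,\qquad y(X_x+Y_y)+2\lambda Y=0,
\]
with \(X\) even and \(Y\) odd in \(y\). Thus \((X,Y)\) is the gradient of a
polynomial \(\sum_jh_jx^{k+1-2j}y^{2j}\), where
\[
  (2j+2)(2j+1+2\lambda)h_{j+1}=-(k+1-2j)(k-2j)h_j.
\]
The factor on the left is positive. So \(f_k\) is a nonzero real multiple of
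the unique homogeneous polynomial solution \(f_{k,\lambda}\) that equals
\(x^k\) on \(\R\), and \(f_{k,\lambda}\) depends continuously on
\(\lambda>-\frac12\). Its nonreal zeros are isolated by the previous paragraph,
so by homogeneity it has none. Its index at \(0\) is therefore independent of
\(\lambda\), and \(f_{k,0}=z^k\).
\end{proof}

\begin{lemma}[Real poles]\label{lem:realpole}
For \(\beta>\frac12\) and \(l\geq0\), the function
\(\psi_l=\partial_x^l(\bar z|z|^{-2\beta})\) is a \(\lambda\)-solution without
zeros on \(\C\setminus\{0\}\). It is homogeneous of degree \(1-2\beta-l<0\) and
has index \(-l-1\) at \(0\). On \(\R\setminus\{0\}\) it is a nonzero multiple
of \(x^{1-l}|x|^{-2\beta}\).
\end{lemma}

\begin{proof}
The equation follows from \(\partial_{\bar z}\psi_0=-\lambda|z|^{-2\beta}\).
The multiple on the real axis is \((-1)^l(2\beta-1)_l\neq0\). Homogeneity and
Lemma~\ref{lem:index} exclude nonreal zeros. Hence the index does not depend on
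\(\beta>\frac12\), and at \(\beta=1\) we have \(\psi_l=(-1)^ll!\,z^{-l-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multipole}]
Choose linear coordinates in which no \(\ell_i\) vanishes at \((1,0)\). After
rescaling the forms, \(Q_j(x,1)=|x-\zeta_j|^2\) and \(\ell_i(x,1)=x-x_i\), with
distinct \(\zeta_j\) in the upper half-plane and distinct real \(x_i\). Expand
\(P_j(x,1)\) in powers of \(Q_j(x,1)\), and \(R_i(x,1)\) in powers of
\(x-x_i\). This gives
\[
  E(x,1)=\sum_j\sum_{l<n_j}L_{jl}(x)\,Q_j(x,1)^{-\beta-l}
        +\sum_i\sum_{l<\nu_i}e_{il}\,\psi_l(x-x_i),
\]
with real \(e_{il}\) and real polynomials \(L_{jl}\) of degree at most one. We
may discard vanishing terms and decrease \(n_j,\nu_i\) until the last
coefficient in each inner sum is nonzero. At least one term remains.

Extend each term by Proposition~\ref{prop:extension} or
Lemma~\ref{lem:realpole}. The sum is a \(\lambda\)-solution \(f\) on the plane
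punctured at the points \(\zeta_j,\bar\zeta_j,x_i\), and \(f(x)=E(x,1)\). At
each puncture the term with the largest \(l\) dominates and tends to infinity.
Thus \(f\) has index \(-n_j\) at \(\zeta_j\), the same index at \(\bar\zeta_j\)
by symmetry, and index \(-\nu_i\) at \(x_i\).

In particular \(f\not\equiv0\), so \(E\not\equiv0\) by Lemma~\ref{lem:index}.
We may therefore repeat the construction in coordinates that also satisfy
\(E(1,0)\neq0\). At infinity,
\[
  f(z)=e\,\bar z|z|^{-2\beta}+O(|z|^{-2\beta})
\]
for a constant \(e\), and letting \(z\to+\infty\) along \(\R\) shows that
\(e=E(1,0)\). So \(f\) has winding number \(-1\) on large circles. Its zeros
are isolated and stay away from infinity and from the punctures, so there are
finitely many. Additivity of winding numbers gives
\[
  \sum_{f(z)=0}\operatorname{ind}_zf-2\sum_jn_j-\sum_i\nu_i=-1.
\]
By Lemma~\ref{lem:index}, the first sum is at least \(\ZP(E)\).
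\end{proof}

\section{\texorpdfstring{From \(2-\beta\) to \(\beta\)}{From 2-beta to beta}}
\label{sec:reflection}

In this section \(\beta\leq\frac12\) and \(p=1-2\beta\geq0\). We fix
\(E\not\equiv0\) in \(\cU_\beta(Q_1,\ldots,Q_n)\). It is odd, real analytic on
\(\R^2\setminus\{0\}\), and homogeneous of degree \(p\). The symbol \(x_+^p\)
means \(x^p\) for \(x>0\) and \(0\) otherwise, and \(d\xi\) is arc length.

\subsection{The intertwining integral}

\begin{lemma}\label{lem:intertwine}
There is an odd real-analytic function \(G\) on \(S^1\), with
\(\ZP(G)\leq2n-1\), such that
\begin{equation}\label{eq:intertwine}
  E(w)=\int_{S^1}\langle w,\xi\rangle_+^p\,G(\xi)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
For \(e\in\R^2\), the component of \(e\) orthogonal to \(w\) contributes
nothing to the following integral, so
\[
  \int_{S^1}\langle w,\xi\rangle_+^p\,\frac{\langle e,\xi\rangle}{|\xi|^{p+3}}\,d\xi
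  =C\,\frac{\langle e,w\rangle}{|w|^{2\beta}},
  \qquad C=\int_{-\pi/2}^{\pi/2}\cos^{p+1}\theta\,d\theta>0.
\]
The integrand is homogeneous of degree \(-2\) in \(\xi\). For such an
integrand, an invertible linear substitution \(\xi\mapsto M\xi\) divides the
integral by \(|\det M|\). Write \(Q_j(w)=|Aw|^2\), and replace \(w\) by \(Aw\)
and \(\xi\) by \(A^{-\mathsf T}\xi\). This represents any \(L_jQ_j^{-\beta}\)
in the form \eqref{eq:intertwine} with density \(L_j^*(Q_j^*)^{-(2-\beta)}\),
where \(L_j^*\) is linear and \(Q_j^*(\xi)=|A^{-\mathsf T}\xi|^2\).

The matrix of \(Q_j^*\) is the inverse of that of \(Q_j\), so the \(Q_j^*\) are
pairwise nonproportional. The sum \(G\) of the densities is a nonzero member of
\(\cU_{2-\beta}(Q_1^*,\ldots,Q_n^*)\). Since \(2-\beta>\frac12\),
Theorem~\ref{thm:multipole} applies to it.
\end{proof}

\subsection{Large degree}

The next argument is the induction behind Sylvester's rule of signs for sums of
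powers of linear forms; see \cite[Sec.~3]{Reznick}.

\begin{proposition}\label{prop:sylvester}
If \(p>2n-2\), then \(\ZP(E)\leq2n-1\).
\end{proposition}

\begin{proof}
Let the projective zeros of \(G\) of odd order be given by
\(\langle e_i,\xi\rangle=0\), \(1\leq i\leq s\). Then \(s\leq2n-1\), and
\(G\prod_i\langle e_i,\xi\rangle\) does not change sign on \(S^1\). Put
\(E_k=\partial_{e_1}\cdots\partial_{e_k}E\). For \(k\leq s\) we have
\(p-k>-1\), and
\[
  E_k(w)=p(p-1)\cdots(p-k+1)
  \int_{S^1}\langle w,\xi\rangle_+^{p-k}\,G(\xi)\prod_{i\leq k}\langle e_i,\xi\rangle\,d\xi .
\]
Indeed, this holds in the sense of distributions, and both sides are continuous
for \(w\neq0\). The constant is positive, so \(E_s\) has no zeros.

It remains to check that \(\ZP(E_{k-1})\leq\ZP(E_k)+1\). Take coordinates
\((u,v)\) with \(e_k=(1,0)\). On the line \(v=1\), Rolle's theorem shows that
differentiation in \(u\) loses at most one zero. Near the remaining point
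\((1,0)\), write \(E_{k-1}=u^d\phi(\sigma)\) with \(\sigma=v/u\) and
\(d=p-k+1\). Then \(E_k=u^{d-1}(d\,\phi-\sigma\phi')\), which vanishes at
\(\sigma=0\) to at least the order of \(\phi\). Hence \(\ZP(E)\leq s\).
\end{proof}

\subsection{A periodic Rolle theorem}

Let \(p\geq0\) be an even integer, and put
\[
  \cB=\partial_\theta\prod_{j=1}^{p/2}(\partial_\theta^2+4j^2).
\]
Its kernel consists of the binary forms of degree \(p\) evaluated at
\((\cos\theta,\sin\theta)\). Oscillation properties of such operators were
studied by Nguyen Thi Thieu Hoa \cite{Hoa}. We prove the version we need by
knot insertion, a method from spline theory \cite{LR}. Here \(\ZP\) counts
zeros modulo \(\pi\).

\begin{lemma}\label{lem:rolle}
Let \(g\not\equiv0\) be real analytic, with \(g(\theta+\pi)=-g(\theta)\). If
\(\ZP(g)\geq p+2\), then \(\ZP(g)\leq\ZP(\cB g)\).
\end{lemma}

\begin{proof}
The kernel of \(\cB\) consists of \(\pi\)-periodic functions, so
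\(\cB g\not\equiv0\). Put \(M=\ZP(g)\), and write
\(g=g_0\prod_{i=1}^M\sin(\theta-\theta_i)\) with \(g_0\) nowhere zero. Moving
the \(\theta_i\) slightly changes \(\cB g\) slightly in \(C^\infty\), which
cannot increase \(\ZP(\cB g)\). So we may assume that the zeros of \(g\) are
simple.

\smallskip\noindent\emph{Divided differences.}
For \(|\theta-\theta_*|<\pi/2\), put \(t=\tan(\theta-\theta_*)\) and write any
function as \(g(\theta)=\cos^p(\theta-\theta_*)\,\tilde g(t)\). Then
\[
  \cB g=\cos^{-p-2}(\theta-\theta_*)\,\tilde g^{(p+1)}(t),
\]
because both sides are monic operators of order \(p+1\) in \(\theta\) with the
same kernel. Let \(\chi\) be the multiple of \(\theta\) with \(\cB\chi=1\), and
let \(Y\) be a set of \(p+2\) points of diameter less than \(\pi\). There is a
unique number \([Y]\) such that \(g-[Y]\chi\) agrees on \(Y\) with an element
of \(\ker\cB\). In any chart containing \(Y\), it is the ratio of the ordinary
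divided differences of \(\tilde g\) and \(\tilde\chi\) at these points, and the
denominator is positive. It has three properties.
\begin{enumerate}[label=(\alph*)]
\item By Rolle's theorem, \([Y]\) is a value of \(\cB g\) on the convex hull of
\(Y\).
\item If \(g\) strictly alternates in sign on \(Y\), then \([Y]\) has the sign
of \(g(\max Y)\).
\item If \(Y'\) is obtained by adding a new point between \(\min Y\) and
\(\max Y\), then \([Y]\) is a convex combination of
\([Y'\setminus\{\max Y\}]\) and \([Y'\setminus\{\min Y\}]\).
\end{enumerate}
For (c), ordinary divided differences satisfy such a relation with weights that
depend only on the points. Apply it to the numerator and the denominator.

\smallskip\noindent\emph{Refinement.}
For an increasing sequence \(X=(x_i)_{i\in\Z}\) with \(x_{i+K}=x_i+\pi\) and
\(K\geq p+2\), put \(d_i=[\{x_i,\ldots,x_{i+p+1}\}]\). Call \(X\)
\emph{\(\delta\)-alternating} if there are indices
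\(i_0<i_1<\cdots<i_M=i_0+K\) along which \(d_i\) alternates in sign and
\(|d_i|\geq\delta\). Choose one point between each two consecutive zeros of
\(g\), periodically. By (b), this sequence, with \(K=M\), is
\(\delta\)-alternating for some \(\delta>0\).

Now insert one new point together with its translates by \(\pi\Z\), and let
\(d'_j\) be the new differences. Each interval \([x_i,x_{i+p+1}]\) receives at
most one new point. By (c), \(d_i\) is a convex combination of the \(d'_j\),
\(j\in J_i\), where \(J_i\) indexes the one or two new windows contained in
that interval. Moreover, \(\max J_i\leq\min J_{i+1}\).

For each \(k\), choose \(j_k\in J_{i_k}\) such that \(d'_{j_k}\) has the sign
of \(d_{i_k}\) and modulus at least \(\delta\). Since \([Y+\pi]=-[Y]\), we may
take \(j_M=j_0+K+1\). The \(j_k\) are nondecreasing, and they increase strictly
because the signs alternate. So the new sequence is \(\delta\)-alternating with
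the same \(\delta\).

Repeat until the mesh is so fine that \(|d_i-\cB g(x_i)|<\delta\) for all
\(i\), which is possible by (a) and uniform continuity. Then \(\cB g\) changes
sign at least \(M\) times in an interval of length \(\pi\).
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:paired}]
For \(\beta>\frac12\), use Theorem~\ref{thm:multipole}. The condition
\(\beta<\frac32-n\) means \(p>2n-2\), which is
Proposition~\ref{prop:sylvester}. There remain the integers
\(0\leq p\leq2n-2\).

If \(p\) is odd, then \(E\) is a nonzero binary form of degree \(p\), so
\(\ZP(E)\leq p\). If \(p\) is even, then on the unit circle
\eqref{eq:intertwine} reads
\[
  E(\theta)=\int_{\theta-\pi/2}^{\theta+\pi/2}\cos^p(\theta-\varphi)\,G(\varphi)\,d\varphi .
\]
The function \(\cos^p\) lies in \(\ker\cB\). At \(\pm\pi/2\), its derivatives
of order less than \(p\) vanish and its \(p\)-th derivative is \(p!\). Hence
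\[
  \cB E(\theta)=p!\bigl(G(\theta+\tfrac\pi2)-G(\theta-\tfrac\pi2)\bigr)
  =2\,p!\,G(\theta+\tfrac\pi2).
\]
By Lemma~\ref{lem:rolle}, \(\ZP(E)\leq\max(p+1,\ZP(G))\leq2n-1\).
\end{proof}

\section{Proof of the upper bounds on the line}\label{sec:line}

Write \(Q_j(t)=(t-a_j)^2+b_j^2\). These quadratics are monic and distinct, so
their homogenizations are pairwise nonproportional.

\begin{proof}[Proof of \eqref{eq:derivatives}]
Let \(k=2s-1\) be odd, and put \(\beta=s-q/2\). The hypothesis \(k>q\) says
that \(\beta>\frac12\). Put \(\kappa=q(q-1)\cdots(q-k+1)\neq0\). By induction
on the order of the derivative,
\[
  \frac{d^k}{dt^k}Q_j^{q/2}=\frac{P_j}{Q_j^{k-q/2}}=\frac{P_j}{Q_j^{\beta+s-1}},
\]
where \(P_j\) has degree \(k=2s-1\) and leading coefficient \(\kappa\). If
\(b_j=0\), this derivative equals \(\kappa(t-a_j)|t-a_j|^{-2\beta}\). So
\(F^{(k)}\) is the restriction of a function \eqref{eq:E} with \(m-r\)
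quadratics, all \(n_j=s\), and all \(\nu_i=1\). Theorem~\ref{thm:multipole}
gives \(Z(F^{(k)})\leq2s(m-r)+r-1\).

Let \(k\) be even. On each of the \(r+1\) components of \(D\), differentiation
loses at most one zero. Since \(k>q\), the function \(F^{(k)}\) tends to zero
at \(\pm\infty\), and these two ends act as extra zeros in Rolle's theorem.
Thus \(Z(F^{(k)})\leq Z(F^{(k+1)})+r-1\), and the odd case applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
With \(\beta=1-q/2\),
\begin{equation}\label{eq:Fprime}
  F'(t)=q\sum_jc_j(t-a_j)Q_j(t)^{-\beta}
\end{equation}
is the restriction of a member of \(\cU_\beta\). The three hypotheses of
Theorem~\ref{thm:paired} become \(q\leq1\), \(q\in\Z\), and \(q>2m-1\). Each
gives \(Z(F')\leq2m-1\). For positive even \(q\), the function \(F'\) is also a
polynomial of degree at most \(q-1\).

For nonintegral \(q>1\), the number \(k=2\lceil(q+1)/2\rceil-1\) is odd and
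exceeds \(q\). By Rolle's theorem and \eqref{eq:derivatives},
\[
  Z(F')\leq Z(F^{(k)})+k-1\leq(k+1)(m+1)-3.\qedhere
\]
\end{proof}

\section{Point-charge and nodal consequences}\label{sec:consequences}

Taking \(q=-1\) in Theorem~\ref{thm:derivatives} gives the following statement.

\begin{corollary}[Coulomb potentials]
Suppose that the Coulomb potential of \(m\) signed charges does not vanish
identically on a line that avoids the charges. Then its restriction has at most
\(4m-2\) inflection points, and this is sharp.
\end{corollary}

\begin{corollary}[A bound uniform in the exponent]
For every \(q\neq0\), we have \(N(q,m)\leq2m^2+2m-3\).
\end{corollary}

\begin{proof}
Either \(N(q,m)\leq2m-1\), or \(q\) is a noninteger with \(1<q<2m-1\). In the
second case \(\lceil(q+1)/2\rceil\leq m\) in \eqref{eq:main}.
\end{proof}

For \(\gamma>-\frac12\), let \(u\) be the radial solution of
\(\Delta_{\mathbb D}u=\gamma(\gamma+1)u\) on the Poincar\'e disc with
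\(u(0)=1\). It is positive, and \((1-|z|^2)^\gamma u(z)\) has a positive limit
as \(|z|\to1\) \cite[Lemma~6.1]{BKLNZ}. The question in \cite[Sec.~6]{BKLNZ} is
whether a combination of \(m\) M\"obius translates of \(u\) has at most \(Cm\)
nodal domains. The answer is yes if \(C\) may depend on \(\gamma\). The case
\(\gamma=0\) is trivial.

\begin{corollary}[Nodal domains]
Let \(\gamma>-\frac12\), \(\gamma\neq0\), and let \(T_1,\ldots,T_m\) be
automorphisms of the disc. A function \(v=\sum c_j\,u\circ T_j\not\equiv0\) has
at most \(N(2\gamma,m)+1=O_\gamma(m)\) nodal domains. It has at most \(2m\) if
\(\gamma\leq\frac12\) or \(2\gamma\in\Z\).
\end{corollary}

\begin{proof}
As in \cite{BKLNZ}, the ratio \(g=v/u\) solves
\(\operatorname{div}(u^2\nabla g)=0\) and so obeys the maximum principle. Put
\(z_j=T_j^{-1}(0)\). The asymptotics of \(u\) show that \(g\) extends
continuously to the closed disc, with
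\[
  g(\zeta)=\sum_jc_j(1-|z_j|^2)^{-\gamma}|\zeta-z_j|^{2\gamma}
  \qquad(|\zeta|=1).
\]
By the maximum principle, the closure of each nodal domain contains a point of
the circle at which \(g\neq0\). Each component of \(\{g\neq0\}\) on the circle
is adjacent to exactly one nodal domain. It therefore suffices to count these
components.

Rotate so that \(g(1)\neq0\), and put \(\zeta=(t-i)/(t+i)\). Then
\((1+t^2)^\gamma g\) has the form \eqref{eq:F} with \(q=2\gamma\), \(r=0\), and
at most \(m\) terms. By Rolle's theorem it has at most \(N(2\gamma,m)+1\)
zeros, which bounds the number of components.
\end{proof}

\section{Examples and optimality}\label{sec:examples}

\subsection{Attaining the upper bounds}

We first use the even configuration that appears in \cite{BKLNZ} for \(q=1\).
For \(F=\sum_{j=1}^mc_j(t^2+j)^{q/2}\),
\[
  F'(t)=qt\sum_{j=1}^mc_j(t^2+j)^{q/2-1}.
\]
Unless \(q\in\{2,4,\ldots,2m-2\}\), the Wronskian of the functions
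\((s+j)^{q/2-1}\) is a nonzero multiple of a Vandermonde determinant, so they
are linearly independent. Choose a nontrivial combination that vanishes at
\(s=1,\ldots,m-1\). Then \(F'\not\equiv0\) has \(2m-1\) distinct zeros. For the
excluded values of \(q\), use only \(q/2\) terms to obtain \(q-1\) zeros. This
proves all the equalities in Theorem~\ref{thm:main}.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:derivatives}]
Let \(q<1\) and \(\phi(t)=(1+t^2)^{q/2}\). The Gegenbauer generating function
\cite[18.12.4]{DLMF} gives
\[
  \phi^{(k)}(t)=k!\,(1+t^2)^{(q-k)/2}\,
  C_k^{(-q/2)}\bigl(-t/\sqrt{1+t^2}\bigr).
\]
The parameter \(-q/2\) is nonzero and exceeds \(-\frac12\). By orthogonality,
\(\phi^{(k)}\) has \(k\) simple real zeros. This settles \(m=1\), \(r=0\). For
\(m=r=1\) the bound is zero.

Suppose that \(F\) attains \eqref{eq:derivatives} with simple zeros. Choose a
compact interval \(I\subset D\), with midpoint \(a\) different from all
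\(a_j\), on which \(F^{(k)}\) has no zero. We may assume that \(F^{(k)}>0\) on
\(I\).

To add a source off the line, add \(Mb^{k-q}((t-a)^2+b^2)^{q/2}\). Its \(k\)-th
derivative is \(M\phi^{(k)}((t-a)/b)\). Fix \(M\) and \(s_0<\cdots<s_k\) so
that the numbers \(F^{(k)}(a)+M\phi^{(k)}(s_i)\) alternate in sign, starting
with a negative one. As \(b\to0\), the added derivative tends to zero uniformly
outside the interior of \(I\). So the old sign changes persist, and the values
at the endpoints of \(I\) stay positive. The signs at the points \(a+bs_i\)
give \(k+1\) new zeros for odd \(k\), and \(k+2\) for even \(k\).

To add a source on the line, add \(c|t-a|^q\) with \(|c|\) small. Choose the
sign so that its \(k\)-th derivative tends to \(-\infty\) as \(t\downarrow a\).
This gives one new zero for odd \(k\), and two for even \(k\).

These are exactly the increments of \eqref{eq:derivatives}. The upper bound
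forces all zeros to be simple, and induction completes the proof.
\end{proof}

\subsection{Four critical points per source}

From now on \(q>1\) is not an integer. Put \(\gamma=q/2\) and
\(c=(1-q)/2<0\). Neither number is an integer. The next lemma is an analogue of
Hurwitz's theorem that the Bessel function \(J_\nu\) has nonreal zeros for
nonintegral \(\nu<-1\) \cite[Sec.~15.27]{Watson}.

\begin{lemma}[A nonreal zero]\label{lem:nonreal}
For sufficiently small \(\sigma\in(0,1)\), the entire function
\(H(\mu)=\hyp(\mu,-q-\mu;c;\sigma)\) has a zero \(\tau+i\omega\) with
\(\omega>0\).
\end{lemma}

\begin{proof}
We have \(H(\mu)=\cH((\mu+\gamma)^2)\), where
\[
  \cH(u)=\sum_{n\geq0}\frac{\sigma^n}{n!\,(c)_n}\prod_{j=0}^{n-1}\bigl((j-\gamma)^2-u\bigr).
\]
With \(R=\gamma+|u|^{1/2}\), the product has modulus at most \((R)_n^2\). Also
\(n!/|(c)_n|\) grows polynomially. So, for fixed \(\sqrt\sigma<\sigma_1<1\),
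\[
  |\cH(u)|\leq C\Bigl(\sum_{n\geq0}\frac{(R)_n}{n!}\sigma_1^n\Bigr)^2
  =C(1-\sigma_1)^{-2R}.
\]
Thus \(\cH\) has order at most \(\frac12\).

For small \(\sigma\), both \(\cH(0)=1+O(\sigma)\) and
\(\cH'(0)=-\sigma/c+O(\sigma^2)\) are positive. Hadamard's factorization gives
\(\sum_k1/u_k=-\cH'(0)/\cH(0)<0\), where \(u_k\) runs over the zeros of
\(\cH\). Hence some \(u_k\) lies outside \([0,\infty)\), and one of the numbers
\(-\gamma\pm\sqrt{u_k}\) lies in the upper half-plane.
\end{proof}

Fix such \(\sigma,\tau,\omega\). Put \(h=\pi/\omega\) and \(\rho=e^h\), and
choose an integer \(d\geq1\) with \(-d<\tau<d-q\). Define
\(\vartheta\in(0,\pi)\) by \(\cos\vartheta=1-2\sigma\), and set
\begin{gather*}
  K(t)=(t^2+2t\cos\vartheta+1)^{q/2}=\bigl((1+t)^2-4\sigma t\bigr)^{q/2},\\
  \Pi(X)=\prod_{n=0}^{d-1}(X-\rho^n)(X-\rho^{q-n})=\sum_{j=0}^{2d}\Pi_jX^j,
  \qquad
  g(t)=\sum_{j=0}^{2d}\Pi_jK(\rho^jt).
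\end{gather*}
We have convergent expansions \(K(t)=\sum A_nt^n\) for \(|t|<1\) and
\(K(t)=|t|^q\sum A_nt^{-n}\) for \(|t|>1\). Passing from \(K\) to \(g\)
multiplies their \(n\)-th terms by \(\Pi(\rho^n)\) and \(\Pi(\rho^{q-n})\),
respectively. Therefore
\begin{equation}\label{eq:decay}
  g(t)=O(|t|^d)\quad(t\to0),\qquad g(t)=O(|t|^{q-d})\quad(t\to\pm\infty).
\end{equation}

\begin{lemma}[Mellin transform]\label{lem:mellin}
For nonreal \(\mu\) with \(-d<\operatorname{Re}\mu<d-q\),
\[
  \int_0^\infty g(t)t^{\mu-1}\,dt
  =\Pi(\rho^{-\mu})\frac{\Gamma(\mu)\Gamma(-q-\mu)}{\Gamma(-q)}H(\mu).
\]
\end{lemma}

\begin{proof}
Keep \(\sigma,\rho,d\) fixed, and let \(q\) be complex in the definitions of
\(K,\Pi,g,c,H\). Suppose first that
\(0<\operatorname{Re}\mu<-\operatorname{Re}q\). Since
\(4\sigma t/(1+t)^2\leq\sigma<1\) for \(t>0\), the series
\[
  K(t)=\sum_{n\geq0}\frac{(-q/2)_n}{n!}(4\sigma t)^n(1+t)^{q-2n}
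\]
may be integrated term by term against \(t^{\mu-1}\). The beta integral and the
identity \((-q)_{2n}=4^n(-q/2)_n(c)_n\) give
\[
  \int_0^\infty K(t)t^{\mu-1}\,dt
  =\sum_{n\geq0}\frac{(-q/2)_n(4\sigma)^n}{n!}
   \frac{\Gamma(\mu+n)\Gamma(n-q-\mu)}{\Gamma(2n-q)}
  =\frac{\Gamma(\mu)\Gamma(-q-\mu)}{\Gamma(-q)}H(\mu).
\]
The dilations in \(g\) contribute the factor \(\Pi(\rho^{-\mu})\).

The estimates \eqref{eq:decay} hold locally uniformly in \(q\), with
\(\operatorname{Re}q\) in the exponent. So the left side in the lemma is
holomorphic in \((q,\mu)\) on the convex set
\(-d<\operatorname{Re}\mu<d-\operatorname{Re}q\). The right side is
meromorphic, and it is regular when \(q\) is a real noninteger and \(\mu\) is
nonreal. The identity follows by analytic continuation.
\end{proof}

By \eqref{eq:decay} and the choice of \(d\), the two series
\begin{equation}\label{eq:W}
  W_\pm(s)=\sum_{n\in\Z}(-1)^ne^{\tau(s+nh)}g(\pm e^{s+nh})
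\end{equation}
converge locally uniformly on \(\R\), and \(W_\pm(s+h)=-W_\pm(s)\).

\begin{lemma}[Sign changes]\label{lem:signs}
Modulo \(h\), the function \(W_-\) changes sign at least once, and \(W_+\) at
least three times.
\end{lemma}

\begin{proof}
We first show that \(W_\pm\) are real analytic and not identically zero. Put
\(\vartheta_+=\pi-\vartheta\) and \(\vartheta_-=\vartheta\). The function
\[
  K(\pm e^s)=(2e^s)^{\gamma}(\cosh s\pm\cos\vartheta)^{\gamma}
\]
is holomorphic for \(|\operatorname{Im}s|<\vartheta_\pm\). Its only
singularities on the closed strip are \(i\vartheta_\pm\) and
\(-i\vartheta_\pm\), which are branch points because \(\gamma\notin\Z\).

The expansions behind \eqref{eq:decay} hold for complex \(s\) with
\(|\operatorname{Re}s|\) large. So on each bounded subset of \(\C\), the far
tails of \eqref{eq:W} are holomorphic and converge uniformly. It follows that
\(W_\pm\) is holomorphic in the open strip and that
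\[
  W_\pm(s)-\Pi(-\rho^{-\tau})\,e^{\tau s}K(\pm e^s)
\]
is holomorphic at \(i\vartheta_\pm\). All roots of \(\Pi\) are positive, so
\(\Pi(-\rho^{-\tau})\neq0\). Hence \(W_\pm\) has a branch point and is not
identically zero.

By antiperiodicity, each of \(W_\pm\) has an odd number of sign changes modulo
\(h\). Since \(e^{i\omega h}=-1\), Lemmas~\ref{lem:nonreal}
and~\ref{lem:mellin} give
\[
  \int_0^hW_+(s)e^{i\omega s}\,ds=\int_0^\infty g(t)t^{\tau+i\omega-1}\,dt=0.
\]
If \(W_+\) changed sign only on \(s_*+h\Z\), then
\(W_+(s)\sin\omega(s-s_*)\) would have constant sign and a nonzero integral
over \([0,h]\). This contradicts the last identity.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
By Lemma~\ref{lem:signs}, there are points \(s_0<s_1<s_2<s_3=s_0+h\) at which
\(W_+\) strictly alternates in sign. There are also points \(s'_0\) and
\(s'_0+h\) at which \(W_-\) has opposite signs. Choose an integer \(L\geq0\)
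such that, at these six points, every partial sum of \eqref{eq:W} over an
interval of indices containing \([-L,L]\) has the sign of the full sum.

For \(J>2L\), put
\[
  F_J(t)=\sum_{n=0}^{J-1}(-1)^n\rho^{\tau n}g(\rho^nt).
\]
This is a combination of the functions \(K(\rho^nt)\), \(0\leq n<J+2d\). It
therefore has the form \eqref{eq:F} with at most \(m=J+2d\) sources, located at
\[
  (a_n,b_n)=\rho^{-n}(-\cos\vartheta,\sin\vartheta).
\]
None of them lies on the line. For every integer \(l\),
\[
  (-1)^le^{\tau(s-lh)}F_J(\pm e^{s-lh})
  =\sum_{n=-l}^{J-1-l}(-1)^ne^{\tau(s+nh)}g(\pm e^{s+nh}).
\]
Let \(L\leq l\leq J-1-L\). Then \(F_J\) changes sign at least three times in
the interval \(\rho^{-l}e^{s_0}\cdot(1,\rho)\), and at least once in
\(-\rho^{-l}e^{s'_0}\cdot(1,\rho)\). These intervals are pairwise disjoint.
Thus \(F_J\) is nonconstant and has at least \(4(J-2L)\) distinct zeros. By
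Rolle's theorem it has at least
\[
  4(J-2L)-1=4m-8(d+L)-1
\]
distinct critical points. Take \(C_q=8(d+L)+1\). For \(m\leq2(d+L)\) the lower
bound is trivial.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Every \(\beta<\frac12\)
with \(2\beta\notin\Z\) equals \(1-q/2\) for a noninteger \(q>1\). By
\eqref{eq:Fprime}, the functions \(F_J'\) therefore also give the
counterexamples in Theorem~\ref{thm:paired}.

\end{document}
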